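\documentclass{amsart}

\usepackage{amssymb}

\def\Perm{\mathrm{Perm}}
\def\di{\mathrm{di}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title[Special dialgebras in arbitrary characteristic]{On identities and quasi-identities of special dialgebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Voronin proved that polylinear special identities for dialgebras
come from special identities for ordinary algebras, provided that the characteristic
is zero or exceeds the degree. We remove these restrictions. Over any commutative ring,
we describe all identities of special dialgebras, polylinear or not, and for
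homogeneous varieties also all their quasi-identities. Over a field, we determine
which operads may replace $\Perm$ in the statement on identities: their components
have to be direct sums of Young modules. We also construct, in every characteristic
other than two, an exceptional Jordan algebra that embeds into an associative dialgebra.
\end{abstract}

\maketitle

\section{Introduction}
Leibniz algebras \cite{Blok,Lod93} generalize Lie algebras: anticommutativity is dropped,
while the multiplications on one side are still required to be derivations.
Their enveloping objects are the associative dialgebras of Loday and Pirashvili \cite{LP93},
which carry two products $\vdash$ and $\dashv$ in place of one.
Chapoton \cite{Chap} recognized the passage from algebras to dialgebras as the Hadamard
product with the operad $\Perm$. Thus every operad $\mathcal P$ has its dialgebras,
governed by $\di\mathcal P=\mathcal P\otimes\Perm$. Their defining identities are produced
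from polylinear identities of $\mathcal P$-algebras by the KP algorithm \cite{Kol08,Pozh,BFS}.

A morphism of operads $\omega:\mathcal P\to\mathcal R$ turns $\mathcal R$-algebras into
$\mathcal P$-algebras, and $\omega\otimes\id$ does the same for dialgebras. The
(di)algebras obtained, together with their subalgebras, are called special. The basic
example is the Jordan product in an associative algebra. For this product, Bremner and
Peresi \cite{BP} found identities of degree eight that hold on special dialgebras but
not on all Jordan dialgebras. Voronin \cite{Vor} related the polylinear identities of this
kind to those of Jordan algebras. Bremner, Felipe, and S\'anchez-Ortega \cite{BFS}
conjectured a similar relation for every polylinear operation on associative algebras.
Kolesnikov and Voronin \cite{KV} proved it for every $\omega$ in characteristic zero, and
for polylinear identities of degree $d<p$ in characteristic $p$. Gubarev and Kolesnikov
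\cite[Section 4.4]{GK} obtained the analogue for polylinear identities of tri-algebras,
where $\Perm$ is replaced with $\mathrm{ComTrias}$.

The purpose of this paper is to prove the theorem of \cite{KV} with no restriction on the
characteristic, the degree, or the form of the identities, and to find how far it extends.
We show that, over any commutative ring, the identities of special dialgebras are exactly the
identities of special algebras that are linear in the emphasized variable
(Theorem~\ref{thm:main}). For homogeneous varieties, which include all those considered
in \cite{KV}, the same theorem gives a basis of these identities, describes all
quasi-identities, and provides a criterion for a single dialgebra to be special.
In characteristic $p$, polylinear identities account for all identities of degree
$d\le p$, and this bound is sharp.

Two further results mark the limits of the theorem. First, over a field, the statement on
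identities holds for an operad $\mathcal Q$ with finite-dimensional components in place of
$\Perm$ if and only if every $\mathcal Q(n)$ is a direct sum of Young modules
(Theorem~\ref{thm:young}). Second, unlike the generated varieties, the classes of special
algebras and special dialgebras need not agree on ordinary algebras, even in characteristic
zero: there is an exceptional Jordan algebra which is special as a dialgebra
(Theorem~\ref{thm:jordan}).

\section{The speciality problem}\label{sec:problem}
Unless a field is mentioned, $\Bbbk$ is any commutative associative ring with a unit.
A language $\Omega$ consists of operation symbols of arity at least two. An
{\em $\Omega$-algebra\/} is a $\Bbbk$-module with a polylinear operation for each symbol.
We write $\mathcal F_\Omega$ for the free operad on $\Omega$. All operads are quotients
of such free operads.

An {\em $\Omega$-dialgebra\/} has $n$ polylinear operations $f^1,\dots,f^n$ for every
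$n$-ary $f\in\Omega$. It is required that, for $f,g\in\Omega$ and $j\ne k$, the element
\begin{equation}\label{eq:zero}
f^k(a_1,\dots,a_{j-1},g^l(b_1,\dots,b_m),a_{j+1},\dots,a_n)
\end{equation}
does not depend on $l$. These are the algebras over $\mathcal F_\Omega\otimes\Perm$,
with $f^k=f\otimes e_k$, where $e_1,\dots,e_n$ is the standard basis of $\Perm(n)=\Bbbk^n$.

Let $\omega:\mathcal P\to\mathcal R$ be a morphism of operads over a field.
Denote by $S^\omega\mathcal P$ the quotient of $\mathcal P$ by the polylinear identities
of special algebras. In this notation, \cite[Theorem 2]{KV} states that
\begin{equation}\label{eq:KV}
\di S^\omega\mathcal P=S^{\omega\otimes\id}\di\mathcal P
\end{equation}
in characteristic zero, and that the two sides agree in arities $d<p$ in characteristic $p$.

In positive characteristic, polylinear identities do not determine a variety. Hence even
the equality \eqref{eq:KV} in all arities would not describe the variety generated by
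special dialgebras. In any characteristic, it does not tell which dialgebras are special.
We are led to the following questions.

\begin{problem}\label{prob:id}
Describe all identities of special dialgebras in terms of special algebras,
over an arbitrary base ring.
\end{problem}

\begin{problem}\label{prob:Q}
Find the operads that may replace $\Perm$ in such a description.
\end{problem}

\begin{problem}\label{prob:qid}
Characterize special dialgebras themselves in terms of special algebras.
In particular, decide whether an algebra that is special as a dialgebra has to be special.
\end{problem}

Problem~\ref{prob:id} is solved in Section~\ref{sec:spec}, Problem~\ref{prob:Q} in
Section~\ref{sec:young}, and Problem~\ref{prob:qid} in Sections~\ref{sec:spec}
and~\ref{sec:jordan}.

\section{Dipolynomials}
We need two known constructions. The first one is the split null extension
$\hat A$ of a dialgebra $A$ \cite{Pozh,KV}. Let $A_0$ be the span of all differences
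$f^k(a_1,\dots,a_n)-f^l(a_1,\dots,a_n)$, and let $a\mapsto\bar a$ be the projection onto
$\bar A=A/A_0$. On $\hat A=\bar A\oplus A$ put
\[
f(\bar a_1,\dots,\bar a_n)=\overline{f^1(a_1,\dots,a_n)},\qquad
f(\bar a_1,\dots,a_k,\dots,\bar a_n)=f^k(a_1,\dots,a_n),
\]
and let every product with at least two arguments from $A$ be zero.
These operations are well defined by the condition on \eqref{eq:zero}.

The second construction turns an $\Omega$-algebra $B$ into the dialgebra $B^{[2]}=B\times B$
with operations
\[
f^k\big((a_1,b_1),\dots,(a_n,b_n)\big)=
\big(f(a_1,\dots,a_n),\,f(a_1,\dots,b_k,\dots,a_n)\big).
\]
This is the tensor product of $B$ with a two-dimensional $\Perm$-algebra,
cf.\ \cite{KV,GK}. For every dialgebra $A$, the map
\[
\iota:A\to\hat A^{[2]},\qquad a\mapsto(\bar a,a),
\]
is an injective homomorphism.

Consider the free $\Omega$-algebra on $X\cup Y$, where $X=\{x_1,x_2,\dots\}$ and
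$Y=\{y_1,y_2,\dots\}$. Let $D$ be the span of the monomials containing exactly one
occurrence of a letter from $Y$. We call the elements $t=t(x;y)$ of $D$ {\em dipolynomials}.
The letter $y_i$ plays the role of an emphasized (dotted) occurrence of $x_i$, as in \cite{Vor}.
Put $\bar t=t(x;x)$. Then $D$ is a dialgebra with respect to
\[
f^k(t_1,\dots,t_n)=f(\bar t_1,\dots,t_k,\dots,\bar t_n),
\]
and induction on the degree shows that $Y$ generates it.

For any elements $(a_i,b_i)\in B^{[2]}$, the map
\begin{equation}\label{eq:value}
t\mapsto\big(t(a;a),\,t(a;b)\big)
\end{equation}
is a homomorphism $D\to B^{[2]}$ sending $y_i$ to $(a_i,b_i)$.
Apply this to the elements $\iota(a_i)$, $a_i\in A$. We find that $D$ is the free dialgebra
on $Y$, and that the value $t[a]$ of $t$ at $a_1,a_2,\ldots\in A$ is computed in $\hat A$ by
\begin{equation}\label{eq:hat}
t[a]=t(\bar a;a),\qquad \overline{t[a]}=t(\bar a;\bar a).
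\end{equation}
Thus identities of dialgebras are dipolynomials. The polylinear ones have the form
$\sum_k t_k(x_1,\dots,y_k,\dots,x_n)$ and correspond to
$\sum_k t_k\otimes e_k\in\mathcal F_\Omega(n)\otimes\Perm(n)$.

For a class $\mathfrak K$ of $\Omega$-algebras, denote by $T(\mathfrak K)$ the set of all
its identities in the variables $X\cup Y$.

\begin{lemma}\label{lem:double}
The identities of the class $\{B^{[2]}\mid B\in\mathfrak K\}$ are exactly the elements of
$T(\mathfrak K)\cap D$.
\end{lemma}

\begin{proof}
By \eqref{eq:value}, $t$ vanishes on $B^{[2]}$ if and only if $t(a;a)=t(a;b)=0$ for all
$a_i,b_i\in B$. The first equality is a particular case of the second one.
\end{proof}

\section{Varieties of dialgebras}
In this section, we extend the KP algorithm to identities that are not polylinear.

\begin{definition}
For a variety $\mathfrak V$ of $\Omega$-algebras, $\di\mathfrak V$ is the variety of
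dialgebras defined by the identities $T(\mathfrak V)\cap D$.
\end{definition}

By Lemma~\ref{lem:double}, $\di\mathfrak V$ contains all $B^{[2]}$, $B\in\mathfrak V$,
and the set of all its identities is exactly $T(\mathfrak V)\cap D$.

We call $\mathfrak V$ {\em homogeneous\/} if $T(\mathfrak V)$ is spanned by polynomials
homogeneous in each variable. This holds if $\mathfrak V$ is defined by polylinear
identities, and also if $\Bbbk$ is an infinite field.

Let $S$ be a set of polynomials in $X$. Define $S^{(2)}$ to consist of the following
dipolynomials, for all $s=s(x_1,\dots,x_m)\in S$:
\begin{itemize}
\item[(a)] the components $\partial_i s$ of degree one in $y_{m+1}$ of the polynomials
\[
s(x_1,\dots,x_i+y_{m+1},\dots,x_m),\qquad i=1,\dots,m;
\]
\item[(b)] the products $f(z_1,\dots,z_n)$, $f\in\Omega$, in which one argument is $s$,
another one is $y_{m+1}$, and the remaining ones are $x_{m+2},\dots,x_{m+n-1}$ in this order.
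\end{itemize}

For a dialgebra $A$, let $N(A)$ be the set of all $v\in\bar A$ such that every product in
$\hat A$ with $v$ among its arguments is zero. It is enough to test the products in which
one of the other arguments lies in $A$, since a product of elements of $\bar A$ is the image
of such a product under $a\mapsto\bar a$. Every submodule $N\subseteq N(A)$ is an ideal of
$\hat A$, and $\iota$ induces an embedding
\begin{equation}\label{eq:embed}
A\to(\hat A/N)^{[2]}.
\end{equation}

\begin{theorem}\label{thm:KP}
Let $\mathfrak V$ be a homogeneous variety defined by a set of identities $S$.
For a dialgebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item $A\in\di\mathfrak V$;
\item $A$ satisfies $S^{(2)}$;
\item $\hat A/N(A)\in\mathfrak V$;
\item $A$ embeds into $B^{[2]}$ for some $B\in\mathfrak V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Homogeneity gives $S^{(2)}\subseteq T(\mathfrak V)\cap D$, so (1) implies (2).

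Assume (2), and let $s\in S$, $a_i,b_i\in A$. Monomials with two factors from $A$ vanish in
$\hat A$. Hence
\[
s(\bar a_1+b_1,\dots,\bar a_m+b_m)=s(\bar a_1,\dots,\bar a_m)
+\sum_{i=1}^m\partial_i s(\bar a_1,\dots,\bar a_m;b_i).
\]
By \eqref{eq:hat}, the sum over $i$ is zero due to (a), and the first summand lies in $N(A)$
due to (b). This proves (3).

Finally, (3) implies (4) by \eqref{eq:embed}, and (4) implies (1) by Lemma~\ref{lem:double}.
\end{proof}

If $s$ is polylinear then, up to renaming a variable, $\partial_i s$ is $s\otimes e_i$.
In this case (a) forces $s=0$ on $\bar A$ by \eqref{eq:hat}, so (b) is redundant and
$\hat A$ itself satisfies $s$. Therefore, if $\mathfrak V$ is governed by an operad
$\mathcal P$, then $\di\mathfrak V$ is the usual variety of $\di\mathcal P$-algebras,
and Theorem~\ref{thm:KP} reduces to the results of \cite{Pozh} and \cite[Section 6]{KV}.

\section{Speciality of dialgebras}\label{sec:spec}
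Fix languages $\Omega$ and $\Xi$, a morphism $\omega:\mathcal F_\Omega\to\mathcal F_\Xi$, and a
variety $\mathfrak R$ of $\Xi$-algebras. A $\Xi$-algebra $C$ gives an $\Omega$-algebra
$C^\omega$ with operations $\omega(f)$. A $\Xi$-dialgebra $E$ gives an $\Omega$-dialgebra
$E^\omega$ with operations $\omega(f)\otimes e_k$. The value of a dipolynomial $t$ on
$E^\omega$ is the value of $\omega(t)$ on $E$, and \eqref{eq:value} shows that
\begin{equation}\label{eq:commute}
(C^{[2]})^\omega=(C^\omega)^{[2]}.
\end{equation}

\begin{definition}
An $\Omega$-algebra is {\em special\/} if it embeds into $C^\omega$ for some $C\in\mathfrak R$.
An $\Omega$-dialgebra is {\em special\/} if it embeds into $E^\omega$ for some
$E\in\di\mathfrak R$. The varieties generated by these two classes are denoted by
$\mathfrak S$ and $\mathfrak S^{(2)}$.
\end{definition}

The setting of Section~\ref{sec:problem} is the case when $\mathfrak R$ is governed by an
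operad $\mathcal R$. Such a variety is always homogeneous.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be any commutative ring and $\mathfrak R$ any variety.
\begin{enumerate}
\item We have $\mathfrak S^{(2)}=\di\mathfrak S$. That is, a dipolynomial $t$ vanishes on all
special dialgebras if and only if the polynomial $t(x;y)$ vanishes on all special algebras.
\end{enumerate}
If $\mathfrak R$ is homogeneous, then the following statements also hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $S$ defines $\mathfrak S$, then $S^{(2)}$ defines $\mathfrak S^{(2)}$.
\item A dialgebra $A$ is special if and only if the algebra $\hat A/N$ is special for some
submodule $N\subseteq N(A)$.
\item For $t_1,\dots,t_m,t\in D$, the quasi-identity
\[
t_1=\dots=t_m=0\ \Longrightarrow\ t=0
\]
holds on all special dialgebras if and only if the quasi-identity
\[
t_i(x;x)=t_i(x;y)=0\ \ (i=1,\dots,m)\ \Longrightarrow\ t(x;y)=0
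\]
holds on all special algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A dipolynomial $t$ vanishes on all special dialgebras if and only if $\omega(t)$ is an
identity of $\di\mathfrak R$. By Lemma~\ref{lem:double}, this means
$\omega(t)\in T(\mathfrak R)$, which is the same as $t\in T(\mathfrak S)$.

(2) The map $\omega$ preserves the degree in each variable, and
$T(\mathfrak S)=\omega^{-1}(T(\mathfrak R))$. Hence $\mathfrak S$ is homogeneous, and
Theorem~\ref{thm:KP} applies to it.

(3) If $B\subseteq C^\omega$, $C\in\mathfrak R$, then $B^{[2]}$ is special by
\eqref{eq:commute} and Lemma~\ref{lem:double}. Together with \eqref{eq:embed}, this proves
sufficiency.

Conversely, let $A\subseteq E^\omega$, $E\in\di\mathfrak R$. By Theorem~\ref{thm:KP}, the
algebra $C=\hat E/N(E)$ belongs to $\mathfrak R$. By \eqref{eq:hat}, the class of
$f^k(a_1,\dots,a_n)$ in $\bar E$ is $\omega(f)(\bar a_1,\dots,\bar a_n)$, which does not depend
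on $k$. So the inclusion $A\subseteq E$ induces a map $\bar A\to\bar E$. Again by
\eqref{eq:hat}, these two maps form a homomorphism $\hat A\to\hat E^\omega$.
Let $N$ be the kernel of the composition $\hat A\to C^\omega$. This composition respects the
two direct summands and is injective on $A$, so $N\subseteq\bar A$. A product involving an
element of $N$ and an element of $A$ lies in $N\cap A=0$. Thus $N\subseteq N(A)$, and
$\hat A/N$ is special.

(4) We have just seen that special dialgebras are exactly the subalgebras of the dialgebras
$B^{[2]}$ with $B$ special. By \eqref{eq:value}, the first quasi-identity holds on $B^{[2]}$
if and only if the equalities $t_i(a;a)=t_i(a;b)=0$ in $B$ imply $t(a;a)=t(a;b)=0$.
If these premises hold for $(a;b)$, then they hold for $(a;a)$ as well. So the conclusion
$t(a;a)=0$ may be omitted.
\end{proof}

Let us return to operads.

\begin{corollary}\label{cor:poly}
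Let $\omega:\mathcal P\to\mathcal R$ be a morphism of operads over a field.
Then \eqref{eq:KV} holds in all arities, whatever the characteristic.
If $\mathrm{char}\,\Bbbk=p>0$, then every identity of special dialgebras of degree
$d\le p$, polylinear or not, holds on all $\di S^\omega\mathcal P$-algebras.
\end{corollary}

\begin{proof}
A polylinear dipolynomial $\sum_k t_k(x_1,\dots,y_k,\dots,x_n)$ lies in $T(\mathfrak S)$ if and
only if all $t_k$ do: put $y_j=0$ for $j\ne k$. So Theorem~\ref{thm:main}(1) gives \eqref{eq:KV}.

Let $t\in T(\mathfrak S)\cap D$ have degree at most $p$. We may assume that $t$ is homogeneous
in each variable. One letter of every monomial belongs to $Y$, so all these degrees are less
than $p$. Hence $t$ follows from its complete linearization, and $t(x;y)$ vanishes on all
$S^\omega\mathcal P$-algebras. By definition, $t$ then vanishes on the corresponding dialgebras.
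\end{proof}

In particular, the conjecture of \cite{BFS} on polylinear identities needs no assumption on
the characteristic. The first assertion of Corollary~\ref{cor:poly} can also be deduced from
the description of the kernel of $\mathcal P\to S^\omega\mathcal P$ in \cite[Corollary 2]{KV}.
Thus the failure in characteristic $p$ mentioned in \cite[Section 2]{KV} can only concern
identities that are not polylinear. It does occur in degree $p+1$, already for
operations on associative algebras.

\begin{example}
Let $\mathrm{char}\,\Bbbk=p$, let $\Omega=\{f\}$ with $f$ of arity $p+1$, and let
$\mathcal P=\mathcal F_\Omega$, $\mathcal R=\mathrm{As}$,
\[
\omega(f)=\sum_{\sigma\in S_{p+1}}x_{\sigma(1)}\cdots x_{\sigma(p+1)}.
\]
For $t=f(x_1,\dots,x_1,y_2)$ we have $\omega(t)=p!\sum_i x_1^iy_2x_1^{p-i}=0$, so $t$ vanishes
on all special dialgebras.

Let $B$ have a basis $a,b$, with $f(a,\dots,a)=b$ and all other products of basis elements zero.
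The polylinear identities of special algebras of degree $p+1$ just express the symmetry of $f$,
and all polynomials of higher degree vanish on $B$. Hence $B$ is an $S^\omega\mathcal P$-algebra
and $B^{[2]}$ is a $\di S^\omega\mathcal P$-algebra. But $t$ does not vanish on $B^{[2]}$.
\end{example}

We can also tell exactly when dialgebras have no special identities.

\begin{corollary}
Let $\Bbbk$ be a field of characteristic $p>0$, and let $\mathfrak R$ and
$\mathfrak P\supseteq\mathfrak S$ be homogeneous varieties. Then
$\mathfrak S^{(2)}=\di\mathfrak P$ if and only if, for every polynomial in
$T(\mathfrak S)\setminus T(\mathfrak P)$ which is homogeneous in each variable, all these degrees
are divisible by $p$.
\end{corollary}

\begin{proof}
If $\mathfrak S^{(2)}\ne\di\mathfrak P$, then some dipolynomial lies in
$T(\mathfrak S)\setminus T(\mathfrak P)$. So does one of its homogeneous components, and this
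component has degree one in some $y_i$. Conversely, let
$s(x_1,\dots,x_m)\in T(\mathfrak S)\setminus T(\mathfrak P)$ be homogeneous of degree $d$ in $x_i$,
where $p\nmid d$. Then $\partial_i s\in T(\mathfrak S)\cap D$. The substitution $y_{m+1}=x_i$
turns it into $d\cdot s$, so $\partial_i s\notin T(\mathfrak P)$.
\end{proof}

\section{Hadamard products}\label{sec:young}
From now on, $\Bbbk$ is a field. Let $\omega:\mathcal P\to\mathcal R$ be a morphism of operads,
and let $\mathcal Q$ be one more operad. Special $\mathcal P\otimes\mathcal Q$-algebras are
defined by the morphism $\omega\otimes\id$. Denote by $\mathfrak S\otimes\mathcal Q$ the variety
generated by the tensor products $B\otimes C$, where $B\in\mathfrak S$ and $C$ is a
$\mathcal Q$-algebra.

For $\mathcal Q=\Perm$ this variety is $\di\mathfrak S$. Indeed, $B^{[2]}=B\otimes\Bbbk^{[2]}$,
and every $B\otimes C$ embeds into $(B\otimes\hat C)^{[2]}$. Here $\hat C$ is commutative and
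associative, so $B\otimes\hat C\in\mathfrak S$ by homogeneity.
Problem~\ref{prob:Q} therefore asks when special $\mathcal P\otimes\mathcal Q$-algebras
generate $\mathfrak S\otimes\mathcal Q$.

The free $\mathcal P$-algebra on a space $V$ is the direct sum of the spaces of coinvariants
\[
\mathcal P\langle V\rangle_n=(\mathcal P(n)\otimes V^{\otimes n})_{S_n},\qquad n\ge1.
\]
The {\em special identities of degree $n$\/} for $\omega$ are the nonzero elements of the kernels
of the maps $\mathcal P\langle V\rangle_n\to\mathcal R\langle V\rangle_n$, $\dim V<\infty$.

A {\em Young permutation module\/} is the permutation $S_n$-module on the cosets of a subgroup
$S_{\lambda_1}\times\dots\times S_{\lambda_r}$, $\sum\lambda_i=n$. Indecomposable direct summands
of such modules are called {\em Young modules}. A tensor power $W^{\otimes n}$ is a direct sum of
Young permutation modules, and each of them occurs as many times as we wish if $\dim W$ is large.
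By the Krull--Schmidt theorem, a finite-dimensional module is thus a direct sum of Young modules
if and only if it is a direct summand of some $W^{\otimes n}$, $\dim W<\infty$.

\begin{lemma}\label{lem:generic}
Suppose $\mathcal Q(n)$ is a direct summand of $W^{\otimes n}$, $\dim W<\infty$. If
$t\in(\mathcal R\otimes\mathcal Q)\langle V\rangle$ vanishes on all tensor products of an
$\mathcal R$-algebra and a $\mathcal Q$-algebra, then its component of degree $n$ is zero.
\end{lemma}

\begin{proof}
Choose bases $\{x_i\}$ of $V$ and $w_1,\dots,w_r$ of $W$. Let $V'$ and $V''$ have bases
$\{a_{ij}\}$ and $\{c_{ij}\}$, $j=1,\dots,r$. The substitution
$x_i\mapsto\sum_j a_{ij}\otimes c_{ij}$ induces, for all $S_n$-modules $M$ and $M'$, a map
\[
\theta:(M\otimes M'\otimes V^{\otimes n})_{S_n}\to
(M\otimes V'^{\otimes n})_{S_n}\otimes(M'\otimes V''^{\otimes n})_{S_n}.
\]
For $M=\mathcal R(n)$ and $M'=\mathcal Q(n)$, this is the component of degree $n$ of the
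evaluation in $\mathcal R\langle V'\rangle\otimes\mathcal Q\langle V''\rangle$.
So it is enough to show that $\theta$ is injective. Since $\theta$ is natural in $M'$, we may
assume $M'=W^{\otimes n}$.

The linear function
\[
\lambda:(w_{l_1}\otimes\dots\otimes w_{l_n})\otimes(c_{i_1j_1}\otimes\dots\otimes c_{i_nj_n})
\mapsto\delta_{l_1j_1}\cdots\delta_{l_nj_n}
\]
is $S_n$-invariant, so it is defined on the coinvariants. The map $(\id\otimes\lambda)\theta$ acts by
\[
u\otimes(w_{l_1}\otimes\dots\otimes w_{l_n})\otimes(x_{i_1}\otimes\dots\otimes x_{i_n})
\mapsto u\otimes(a_{i_1l_1}\otimes\dots\otimes a_{i_nl_n}).
\]
This is the isomorphism induced by $W\otimes V\cong V'$. Hence $\theta$ is injective.
\end{proof}

\begin{theorem}\label{thm:young}
Let $\mathcal Q$ be an operad with finite-dimensional components. For every $n\ge2$, the
following conditions are equivalent.
\begin{itemize}
\item[(Y1)] For every $\omega$, special $\mathcal P\otimes\mathcal Q$-algebras satisfy the same
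homogeneous identities of degree $n$ as the variety $\mathfrak S\otimes\mathcal Q$.
\item[(Y2)] Whenever $\omega$ has no special identities, $\omega\otimes\id$ has no special
identities of degree $n$.
\item[(Y3)] $\mathcal Q(n)$ is a direct sum of Young modules.
\end{itemize}
Special $\mathcal P\otimes\mathcal Q$-algebras generate $\mathfrak S\otimes\mathcal Q$ for every
$\omega$ if and only if {\rm (Y3)} holds for all $n$.
\end{theorem}

\begin{proof}
Every $B\in\mathfrak S$ is a homomorphic image of a special algebra $B'$, and $B'\otimes C$ is
special for every $\mathcal Q$-algebra $C$. So the identities of special
$\mathcal P\otimes\mathcal Q$-algebras always hold on $\mathfrak S\otimes\mathcal Q$.

Assume (Y3), and let $t$ be an identity of $\mathfrak S\otimes\mathcal Q$. Then
Lemma~\ref{lem:generic} applies to $(\omega\otimes\id)(t)$. Hence the component of degree $n$
of $t$ vanishes on all special algebras. This proves (Y1). It also shows that the last
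assertion follows once the three conditions are known to be equivalent.

Assume (Y1). If $\omega$ has no special identities, then $\omega$ and $\id_{\mathcal P}$ have the
same variety $\mathfrak S$. Applying (Y1) to both morphisms, we obtain (Y2).

Assume (Y2). We use a right approximation, in the sense of \cite{AS}, of the module
$M=\mathcal Q(n)$. Put $Z_0=(\Bbbk^n)^{\otimes n}$ and $Z=Z_0\otimes\Hom_{S_n}(Z_0,M)$, and let
$\pi:Z\to M$ be the evaluation map. Every homomorphism $Z_0\to M$ factors through $\pi$, and
every Young permutation module is a direct summand of $Z_0$. Therefore
\begin{equation}\label{eq:approx}
\Hom_{S_n}(U,Z)\to\Hom_{S_n}(U,M)
\end{equation}
is surjective for $U=V^{\otimes n}$, $\dim V<\infty$.

Define operads by $\mathcal P(1)=\mathcal R(1)=\Bbbk$, $\mathcal P(n)=M^*$, $\mathcal R(n)=Z^*$,
with all other components zero. Let $\omega$ be given by $\pi^*$ in arity $n$. For every
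finite-dimensional module $U$, the map \eqref{eq:approx} is dual to
\[
(\mathcal P(n)\otimes U)_{S_n}\to(\mathcal R(n)\otimes U)_{S_n}.
\]
So the latter map is injective for $U=V^{\otimes n}$, that is, $\omega$ has no special identities.
By (Y2), applied to identities in one variable, it is also injective for $U=\mathcal Q(n)=M$.
Then \eqref{eq:approx} is surjective for $U=M$, and $\id_M$ factors through $\pi$.
Thus $M$ is a direct summand of $Z$, which is a direct sum of copies of $Z_0$. This is (Y3).
\end{proof}

\begin{example}
The spaces $\Perm(n)$ and $\mathrm{ComTrias}(n)$ have bases indexed by the elements and by the
nonempty subsets of $\{1,\dots,n\}$. Both are direct sums of Young permutation modules, and so is
every free $S_n$-module. Hence, in every characteristic, special algebras generate
$\mathfrak S\otimes\mathcal Q$ in the case of tri-algebras, and also when $\mathcal Q$ governs
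associative, Leibniz, Zinbiel, or dendriform algebras.
\end{example}

\begin{example}
If $\mathrm{char}\,\Bbbk=0$ or $\mathrm{char}\,\Bbbk=p>n$, then all $S_n$-modules are projective,
and (Y3) holds for every $\mathcal Q$. For odd $p$, it fails for $\mathcal Q=\mathrm{Lie}$ and $n=p$.
Indeed, proper Young subgroups of $S_p$ have order prime to $p$, so a Young $S_p$-module is
trivial or projective. In the second case its dimension is divisible by $p$. As
$\dim\mathrm{Lie}(p)=(p-1)!$, condition (Y3) would force a trivial direct summand. But
$\mathrm{Lie}(p)_{S_p}=0$, because Lie monomials of degree $p$ in one variable vanish.
So, for odd $p$, the range $d<p$ of \cite{KV} cannot be enlarged if $\mathcal Q$ is arbitrary,
although it is unnecessary for $\Perm$.
\end{example}

\section{Exceptional Jordan algebras}\label{sec:jordan}
Every algebra $B$ is a dialgebra with $f^k=f$. If $B$ is special, then it is special as a
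dialgebra, since $b\mapsto(b,b)$ embeds it into $B^{[2]}$. Voronin \cite[Section 2.1]{Vor}
proved the converse for Jordan algebras with zero annihilator.
Theorem~\ref{thm:main} gives a more general statement.

\begin{corollary}\label{cor:der}
Let $\mathfrak R$ be homogeneous, and let an algebra $B$ be special as a dialgebra. Suppose that no
nonzero element of the annihilator of $B$ is killed by all derivations. Then $B$ is special.
In particular, this applies to positively graded algebras in characteristic zero.
\end{corollary}

\begin{proof}
Here $\hat B=B\oplus\varepsilon B$, $\varepsilon^2=0$, and $N(B)$ is the annihilator of $B$.
Choose $N\subseteq N(B)$ such that $\hat B/N$ is special. For every derivation $\partial$, the map
$b\mapsto b+\varepsilon\partial b+N$ is a homomorphism $B\to\hat B/N$ with kernel
$N\cap\mathrm{Ker}\,\partial$. These kernels have zero intersection, so $B$ embeds into a
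Cartesian product of special algebras. In the graded case, the derivation that multiplies a
homogeneous element by its degree is injective.
\end{proof}

This suggests that a dialgebra $A$ might be special if and only if $\hat A$ is special, so that
$N=0$ would always do in Theorem~\ref{thm:main}(3). We show that this is false for the Jordan
product $a\circ b=\frac12(ab+ba)$.

\begin{theorem}\label{thm:jordan}
Over every field of characteristic other than two, there is a Jordan algebra $J$ with three
generators and $J^9=0$ which is not special, but is special as a Jordan dialgebra.
In particular, $J$ is a special dialgebra for which neither $\bar J$ nor $\hat J$ is special.
\end{theorem}

The proof combines the tetrads used by Cohn \cite{Cohn} to construct exceptional algebras with the
Fedosov product of differential forms (see, e.g., \cite{FS}). In view of Corollary~\ref{cor:der},
we need a relation that cannot be made homogeneous. As in Reiffen's counterexamples to the
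Poincar\'e lemma \cite{Reif}, we take a polynomial that is not quasi-homogeneous:
\[
\gamma=x_1^4+x_2^4+x_3^4+q,\qquad q=x_1^2x_2^2x_3 .
\]

Let $U=\Bbbk\langle x_1,x_2,x_3\rangle$ be the free associative algebra with a unit. Put
\[
g_4=x_1^4+x_2^4+x_3^4,\qquad
g=g_4+\tfrac12(x_1^2x_2^2x_3+x_3x_2^2x_1^2),\qquad
h=gx_1x_2x_3+x_3x_2x_1g .
\]
By Cohn's theorem \cite{Cohn}, an element of $U$ without constant term is a Jordan polynomial if it
is invariant under the reversal of words. So $g$ and $h$ are Jordan polynomials, and every special
Jordan algebra satisfies the quasi-identity
\begin{equation}\label{eq:qi}
g=0\ \Longrightarrow\ h=0 .
\end{equation}

\begin{lemma}\label{lem:indep}
The elements $ug_4u'$, where $u,u'$ are words of total length at most three, are linearly
independent in $U$.
\end{lemma}

\begin{proof}
Given $u,u'$, choose a letter $x_i$ that is neither the last letter of $u$ nor the first letter
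of $u'$. The word $ux_i^4u'$ contains exactly one subword which is the fourth power of a letter.
Hence it occurs in $ug_4u'$ and in no other element of the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Let $E$ be the span of the associative words in $x_i,y_i$, $i=1,2,3$, with exactly one occurrence
of a letter $y_i$. Let $u\mapsto\bar u\in U$ be the substitution $y_i=x_i$. Then $E$ is an
associative dialgebra with $u\vdash v=\bar uv$ and $u\dashv v=u\bar v$. The set $L$ of Jordan
polynomials in $E$ is a Jordan dialgebra with the products $\bar u\circ v$ and $u\circ\bar v$.
The map $u\mapsto\bar u$ is a homomorphism from $L$ onto the Jordan algebra generated by
$x_1,x_2,x_3$ in $U$. Denote its kernel by $L_0$, and choose preimages $\tilde g,\tilde h\in L$
of $g,h$.

Let $E_{\ge9}$ and $U_{\ge9}$ be the spans of the words of length at least nine, and put
\[
K=UL_0U+U\tilde gU+UgE+EgU+E_{\ge9}.
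\]
This is a $U$-subbimodule of $E$ with $\bar K\subseteq UgU+U_{\ge9}$. Hence
$\bar KE+E\bar K\subseteq K$, and $K$ is an ideal of the dialgebra $E$.

Let $J$ be the image of $L$ in $E/K$. By construction, $J$ is a special Jordan dialgebra. It is a
quotient of $L/L_0$, so its two products coincide and make it a Jordan algebra. It is generated by
the classes of $y_1,y_2,y_3$, and $J^9=0$. The values of $g$ and $h$ at these generators are the
classes of $\tilde g$ and $\tilde h$. Since $\tilde g\in K$, it remains to prove that
$\tilde h\notin K$. Then $J$ violates \eqref{eq:qi}.

Suppose $\tilde h\in K$. Introduce two more letters $r$ and $\dot r$. There is an associative
polynomial $w$ such that
\begin{equation}\label{eq:w}
\tilde h\equiv w|_{r=g,\ \dot r=\tilde g}\pmod{UL_0U+E_{\ge9}}
\end{equation}
and each word of $w$ contains, apart from letters $x_j$, either a single $\dot r$, or a single $r$
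and a single $y_i$. Let $w_4$ be the part of $w$ formed by the words of length four. Its image in the
exterior algebra on all eight letters has the form
\begin{equation}\label{eq:ext}
\alpha\,\dot r\wedge x_1\wedge x_2\wedge x_3+\sum_{i,j=1}^3\beta_{ij}\,r\wedge\nu_{ij},
\qquad\alpha,\beta_{ij}\in\Bbbk,
\end{equation}
where $\nu_{ij}$ is $x_1\wedge x_2\wedge x_3$ with $x_j$ replaced by $y_i$.
We compute these coefficients in two ways.

{\em Step 1.} Let $\bar w$ be obtained from $w$ by putting $y_i=x_i$ and $\dot r=r$, and let
\[
v=\bar w-rx_1x_2x_3-x_3x_2x_1r .
\]
Each word of $v$ contains $r$ once, and \eqref{eq:w} gives $v|_{r=g}\in U_{\ge9}$.
Suppose $v$ has words of length at most four. Let $v_m$ be its nonzero part of the least length $m$.
The component of degree $m+3\le7$ of $v|_{r=g}$ is $v_m|_{r=g_4}$, which is nonzero by
Lemma~\ref{lem:indep}. This is impossible, so $\bar w_4=rx_1x_2x_3+x_3x_2x_1r$.
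The reversal of four letters is an even permutation. Comparing with \eqref{eq:ext}, we get
\begin{equation}\label{eq:trace}
\alpha+\beta_{11}+\beta_{22}+\beta_{33}=2 .
\end{equation}

{\em Step 2.} Let $\Phi$ be the space of polynomial differential forms of even order in commuting
variables $e,x_1,x_2,x_3$. The Fedosov product
\[
a*b=ab+da\wedge db
\]
is associative on $\Phi$. Grade $\Phi$ by giving degree one to $x_i,dx_i$ and degree zero to $e,de$.
Consider the homomorphism $\psi:\Bbbk\langle x_i,y_i\rangle\to(\Phi,*)$ with $\psi(x_i)=x_i$ and
$\psi(y_i)=ex_i$. It preserves the degree.

For functions $a,b$ we have $\frac12(a*b+b*a)=ab$. So $\psi$ sends a Jordan polynomial to its value
in the commutative polynomial ring. In particular, for $u\in L$ the form $\psi(u)$ is $e$ times the
commutative image of $\bar u$. Thus
\[
\psi(L_0)=0,\qquad\psi(g)=\gamma,\qquad\psi(\tilde g)=e\gamma,
\]
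and $\psi(\tilde h)$ is a function. Write the 4-form part of the image of the right-hand side of
\eqref{eq:w} as
\[
\rho\,de\wedge dx_1\wedge dx_2\wedge dx_3 .
\]
Here $\rho\in\Bbbk[x_1,x_2,x_3]$, since all terms are linear in $e$ and $de$ together.
By \eqref{eq:w}, $\rho$ has no terms of degree at most five.

Now we compute $\rho$ word by word. For functions $a_1,\dots,a_m$, the 4-form part of
$a_1*\dots*a_m$ is zero if $m\le3$, and it equals $da_1\wedge\dots\wedge da_4$ if $m=4$.
The latter expression is alternating, so the contribution of $w_4$ is determined by \eqref{eq:ext}.
The term $\dot r\wedge x_1\wedge x_2\wedge x_3$ contributes $\gamma$. The term $r\wedge\nu_{ij}$
contributes $-x_i\gamma_j$, where $\gamma_j=\partial\gamma/\partial x_j$. The sign comes from
interchanging $dx_j$ and $de$.

For any $m$, the form $a_1*\dots*a_m$ is a linear combination of products in which each $a_i$
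appears once, either as $a_i$ or as $da_i$. Hence a word of length $m\ge5$ contributes a linear
combination of monomial multiples of $\gamma$ and of the $\gamma_j$. All its terms have degree at
least $m$. Terms of degree exactly five come from the quartic part of $\gamma$ only, so they lie in
the ideal $(x_1^3,x_2^3,x_3^3)$. Consequently,
\[
\rho=\alpha\gamma-\sum_{i,j}\beta_{ij}x_i\gamma_j+\rho',
\]
where $\rho'$ has no terms of degree at most four and does not contain the monomial $q$.

The component of degree four of $\rho$ is $\alpha\sum_ix_i^4-4\sum_{i,j}\beta_{ij}x_ix_j^3$.
It vanishes, so $\beta_{ij}=\frac14\alpha\delta_{ij}$. Then the coefficient of $q$ in $\rho$ is
$\alpha-\frac54\alpha=-\frac14\alpha$, and it vanishes too. Thus $\alpha$ and all $\beta_{ij}$ are
zero, contrary to \eqref{eq:trace}.

So $J$ is not special. Neither is $\hat J$, since it contains $\bar J=J$.
\end{proof}

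If all $\mathcal P$-algebras are special, then so are all $\di\mathcal P$-algebras, because
$\hat A$ is a $\mathcal P$-algebra (cf.\ \cite[Section 4]{GK}). The same polynomial $\gamma$ shows
that the converse fails, even in characteristic zero.

\begin{example}
Let $\mathrm{char}\,\Bbbk\ne2$, and let $\mathcal P$ govern the commutative associative algebras
in which all products of six elements vanish. An $\mathcal R$-algebra is a $\mathcal P$-algebra with
one more bilinear operation such that
\[
\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle,\qquad
a_1\cdots a_5=\sum_{i=1}^5\Big\langle\prod_{j\ne i}a_j,\,a_i\Big\rangle .
\]
Let $\omega$ be the morphism that forgets this operation.

Every $\di\mathcal P$-algebra $A$ is special. Indeed, $N=\bar A^5$ lies in $N(A)$. The projection
$\pi$ of $\hat A/N$ onto $A$ is a derivation which fixes all products of five elements. Hence
$\langle a,b\rangle=a\,\pi(b)$ makes $\hat A/N$ an $\mathcal R$-algebra, and
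Theorem~\ref{thm:main}(3) applies.

On the other hand, let $\mathfrak m=(x_1,x_2,x_3)\subset\Bbbk[x_1,x_2,x_3]$ and
\[
B=\mathfrak m/\big(\mathfrak m^6+(\gamma_1,\gamma_2,\gamma_3)\big).
\]
Then $q\ne0$ in $B$. Otherwise $q\equiv\sum u_i\gamma_i\pmod{\mathfrak m^6}$ with $\deg u_i\le2$,
and the lowest component of this sum is a nonzero element of $(x_1^3,x_2^3,x_3^3)$ of degree at
most five. It cannot be a component of $q$.

Suppose $B$ lies in an $\mathcal R$-algebra. For $u\in\mathfrak m^2$ put
$\delta(u)=\sum_i\langle\partial u/\partial x_i,x_i\rangle$, with the arguments evaluated in $B$.
The first identity gives $\delta(uv)=\langle u,v\rangle+\langle v,u\rangle$ for $u,v\in\mathfrak m$,
and the second one gives $\delta(q)=q$. Since all $\gamma_i$ vanish in $B$, we have
$\delta(\gamma)=\delta(x_i\gamma_i)=0$. But $q=\sum_ix_i\gamma_i-4\gamma$, so $q=\delta(q)=0$.
This contradiction shows that $B$ is not special.
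\end{example}

\end{document}
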